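\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\ee}{\varepsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\spt}{{\mathrm{spt}}\,}
\newcommand{\supp}{{\mathrm{supp}}\,}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}

\begin{document}

\title{Loomis-Whitney-type inequalities in arbitrary codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 52A40, 49Q15; secondary: 53C23, 05E45, 94A17}
\keywords{Loomis-Whitney inequality, isoperimetric inequality, cycle, filling, coordinate box, entropy, geometric tomography}

\begin{abstract}
We determine how the coordinate projections of an $m$-dimensional cycle in $\R^n$ control those of a chain that it bounds, for all $m=1,\dots,n-1$. When projections are counted with multiplicity, we find all valid inequalities, up to constants depending only on $n$: they are those that hold for cycles made of faces of a single coordinate box. In particular, the extension of the Loomis-Whitney inequality conjectured by Guth in 2008 is false for $2\le m\le n-2$, but true for data satisfying tropical Pl\"ucker relations. When multiplicity is ignored, the valid exponents are characterized by an entropy condition. An inequality then exists if and only if $m=1$ or $m\ge n-2$, and its optimal form is found explicitly for $m=n-2$.
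\end{abstract}

\maketitle

\section{Introduction}

The volume of a Borel set $A$ in $\R^n$ is controlled by its shadows on the coordinate hyperplanes:
\begin{equation}\label{LW}
\cH^n(A)^{n-1}\le\prod_{i=1}^n\cH^{n-1}(A|e_i^\perp).
\end{equation}
(Notation and terminology are collected in Section~\ref{prelim}.) Loomis and Whitney \cite{LW} found (\ref{LW}) as a directional refinement of the isoperimetric inequality. Coordinate boxes give equality, and Bollob\'as and Thomason \cite{BT} showed that they are extremal in a whole family of such inequalities. There is a counterpart for entropy, due to Han \cite{Han}, and both forms are used in the theory of databases \cite{ANS}, \cite{NPRR}.

It is natural to ask what replaces (\ref{LW}) when the data are $m$-dimensional and $m<n-1$. For convex bodies, size in intermediate dimensions is measured by intrinsic volumes, and estimates of these by coordinate projections were studied by Betke and McMullen \cite{BM}, Campi and Gronchi \cite{CG}, and Campi, Gardner, and Gronchi \cite{CGG}. The last of these papers, our starting point, gives sharp bounds for general convex bodies when $m=1$ or $m=n-1$, and partial results in between. Here we drop convexity and pose the question in the isoperimetric setting from which (\ref{LW}) came. In this setting we can treat every $m$.

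Federer and Fleming \cite{FF} proved that each $m$-cycle $z$ in $\R^n$ has a {\em filling}, that is, an $(m+1)$-chain $y$ with $\partial y=z$, whose mass satisfies $M(y)\le cM(z)^{(m+1)/m}$. Almgren \cite{Alm} found the best constant. To obtain a directional version, let $E_J$ be the coordinate subspace spanned by $\{e_j:j\in J\}$. We write $M_J(z)$ for the volume of the projection of $z$ on $E_J$, counted with multiplicity, and $P_J(z)$ for the volume of the shadow of $z$ on $E_J$, with multiplicity ignored. Throughout, $J$ ranges over the $m$-element subsets and $I$ over the $(m+1)$-element subsets of $\{1,\dots,n\}$, and $c$ denotes a positive constant depending only on $n$.

In 2008, Guth \cite[Section~2]{Guth} conjectured that each $m$-cycle $z$ has a filling $y$ with
\begin{equation}\label{Guth}
M_I(y)\le c\Bigl(\prod_{J\subset I}M_J(z)\Bigr)^{1/m}
\end{equation}
for all $I$. When $m=n-1$, this is a form of (\ref{LW}). Guth proved directional inequalities that are linear in the $M_J(z)$ and involve the side lengths of a box containing $z$, and applied them to homotopy invariants and the dilation of maps. We know of no later work on (\ref{Guth}).

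The conjecture is true for $m=1$ and $m=n-1$, but a product of two spheres shows that it is false in all other cases (Proposition~\ref{torus}). This leaves the real problem, which is to find the correct inequalities. Given positive numbers $a_J$ and $b_I$, when does each cycle with $M_J(z)\le a_J$ for all $J$ have a filling with $M_I(y)\le b_I$ for all $I$?

Our first main result, Theorem~\ref{box}, answers this up to a constant factor. It suffices to test cycles made of faces of a single coordinate box, and the outcome is a condition on simplicial homology. Regard the sets $J$ and $I$ as faces of a simplex with $n$ vertices, and let $r^J=\prod_{j\in J}r_j$. The condition is that for all $r\in(0,\infty)^n$,
\begin{equation}\label{boxcond}
\text{each simplicial cycle on $\{J:r^J\le a_J\}$ bounds a chain on $\{I:r^I\le b_I\}$.}
\end{equation}
No logarithmic factors are lost. The proof rests on a decomposition of a cycle into box cycles whose masses are $p$-summable for each $p>1$, with a bound that is independent of the weights given to the different directions.

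Several explicit inequalities follow. Guth's conjecture becomes true when the geometric mean is replaced by the arithmetic mean (Corollary~\ref{arith}). It is true as stated when the numbers $1/a_J$ satisfy the three-term tropical Pl\"ucker relations up to a bounded factor, and for $m=2$ this condition is also necessary (Theorem~\ref{pluecker}). Theorem~\ref{total} gives a formula, exact up to a constant factor, for the largest filling mass of a cycle with $M_J(z)\le a_J$. The formula shows that the answers for oriented and unoriented cycles can differ by an unbounded factor.

The inequality (\ref{LW}) itself concerns shadows, and in higher codimension these behave quite differently. Our second main result, Theorem~\ref{entropy}, determines the exponents in all valid inequalities between the $P_J(z)$ and the $P_I(y)$. The criterion is again (\ref{boxcond}), but with the logarithms of the volumes of faces of a box replaced by the entropies of the marginals of an arbitrary random vector. In codimension two we evaluate it completely (Theorem~\ref{codim2}). For example, let $a_{ij}>0$ bound the shadow of an $(n-2)$-cycle on $e_i^\perp\cap e_j^\perp$. Then the cycle has a filling whose shadow on each coordinate hyperplane has volume at most
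\begin{equation}\label{LW2}
c\,\max_{i\ne j}\Bigl(a_{ij}\prod_{l\ne i,j}\max\{a_{il},a_{jl}\}\Bigr)^{1/(n-2)},
\end{equation}
and for every choice of the $a_{ij}$, this is optimal apart from the value of $c$. On the other hand, if $2\le m\le n-3$, the shadows of a cycle give no bound at all for the shadows of its fillings (Theorem~\ref{dichotomy}).

In contrast to \cite{CGG}, we do not obtain best constants, and our results do not settle the problems on intrinsic volumes raised there.

Section~\ref{prelim} introduces box cycles and proves the lower bound used for all the examples. The box theorem is proved in Section~\ref{boxes} and applied in Section~\ref{explicit}. Sections~\ref{shadows} and~\ref{cases} deal with shadows, and Section~\ref{problems} contains some open problems. The proof of a routine approximation lemma is placed in an appendix.

\section{Preliminaries}\label{prelim}

\subsection{Notation and basic facts}

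Let $1\le m\le n-1$ and $[n]=\{1,\dots,n\}$. The standard basis of $\R^n$ is $e_1,\dots,e_n$, the orthogonal projection of a set $A$ on a subspace $E$ is $A|E$, and $\cH^k$ is $k$-dimensional Hausdorff measure. For $L\subset[n]$, we put $x_L=(x_l)_{l\in L}$ and $r^L=\prod_{l\in L}r_l$. If $D\subset\Z^n$, then $D_L=\{s_L:s\in D\}$, and $|D|$ is the cardinality of $D$. The value of $c=c(n)$ may change from one occurrence to the next.

We fix a coefficient ring $G=\Z$ or $G=\Z_2$, with $|1|=1$ in the second case. A {\em $k$-chain} is a finite $G$-linear combination of Lipschitz images of oriented $k$-simplices, regarded as a rectifiable current (modulo 2, if $G=\Z_2$). A {\em cycle} is a chain with zero boundary. For the facts about chains quoted below, see \cite[Sections~4.1 and~4.2]{Fed} and \cite{Fle}.

Let $T$ be a $k$-chain with mass measure $\mu_T$, total mass $M(T)$, and unit tangent $k$-vector $\vec T$. For $|L|=k$, let $\vec T_L$ be the component of $\vec T$ along $E_L$, and define
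$$
M_L(T)=\int|\vec T_L|\,d\mu_T\qquad\text{and}\qquad P_L(T)=\cH^k(\spt T|E_L).
$$
Both are subadditive in $T$, and $\max_LM_L(T)\le M(T)\le\sum_LM_L(T)$. For example, if $z$ is the relative boundary of an $(m+1)$-dimensional compact convex set $K$, then $M_J(z)=2P_J(z)=2\cH^m(K|E_J)$.

We need three standard facts. Firstly, if $f(x)=(f_1(x_1),\dots,f_n(x_n))$, with each $f_i$ smooth and nondecreasing, then the area formula gives
\begin{equation}\label{push}
M_L(f_\#T)\le\int\prod_{l\in L}f_l'(x_l)\,|\vec T_L(x)|\,d\mu_T(x).
\end{equation}
Secondly, by the constancy theorem, a $k$-chain supported in the $k$-skeleton of a rectangular grid, with boundary supported in the $(k-1)$-skeleton, is a linear combination of $k$-faces of the grid. Thirdly, the support of a $k$-chain is compact and has finite $\cH^k$ measure. Its projection on a $(k+1)$-dimensional subspace is therefore a compact null set, and the volume of the $\delta$-neighborhood of this projection in that subspace tends to zero with $\delta$.

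The following directional form of the deformation theorem is proved in the appendix, by the usual method of averaging over translates of a grid (compare \cite{FF} and \cite{Whi}).

\begin{lem}\label{deform}
If $z$ is an $m$-cycle and $\ee>0$, then $z=z'+\partial w$, where $z'$ is a linear combination of $m$-faces of the grid $\ee\Z^n$, the supports of $z'$ and $w$ lie within distance $c\ee$ of $\spt z$, and
$$
M_J(z')\le cM_J(z)\ \text{ for all $J$},\qquad M(w)\le c\ee M(z).
$$
\end{lem}

Let $a=(a_J)$ and $b=(b_I)$ be arrays of positive numbers. We call $(a,b)$ {\em $M$-admissible} if each $m$-cycle $z$ with $M_J(z)\le a_J$ for all $J$ has a filling $y$ with $M_I(y)\le b_I$ for all $I$. The term {\em $P$-admissible} is defined in the same way, with $P$ in place of $M$.

\subsection{Patterns and box cycles}

A {\em pattern of degree $k$} is an element $\sigma=\sum_{|L|=k}\sigma_Le_L$ of the exterior algebra of $G^n$, where $e_L$ is the wedge product of the $e_l$, $l\in L$, in increasing order. We let $\partial$ be the antiderivation with $\partial e_i=1$ for all $i$. Thus a pattern of degree $k$ is just a simplicial $(k-1)$-chain on the vertex set $[n]$, with the augmented boundary operator; the separate name prevents confusion with chains in $\R^n$. We put $\supp\sigma=\{L:\sigma_L\ne0\}$, and $V(\sigma)$ is the union of the sets in $\supp\sigma$.

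A pattern $\sigma$ is {\em closed} if $\partial\sigma=0$, and a pattern $\tau$ is a {\em filling} of $\sigma$ if $\partial\tau=\sigma$. In this case each set in $\supp\sigma$ lies in a set in $\supp\tau$. If $\sigma$ is closed, then $e_i\wedge\sigma$ is a filling of $\sigma$, for any $i$. Closed patterns have degree $m$ unless otherwise stated. A family $\cI$ of $(m+1)$-element sets {\em blocks} $\sigma$ if it meets the support of every filling of $\sigma$.

There is a finite set $\cG$ of nonzero closed patterns such that every closed pattern can be written as
\begin{equation}\label{gordan}
\sigma=\sum_{\gamma\in\cG}N_\gamma\gamma,\qquad\text{with integers $0\le N_\gamma\le|\sigma_J|$ for all $J\in\supp\gamma$.}
\end{equation}
For $G=\Z_2$, take all nonzero closed patterns. For $G=\Z$, use Gordan's lemma: the closed patterns in a given orthant are the lattice points of a rational polyhedral cone, so they form a finitely generated monoid.

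Let $C$ be the chain complex spanned by the points $[t]$ and intervals $[t,t']$ of $\R$. A {\em rectilinear chain} is an element of $C^{\otimes n}$, that is, a linear combination of coordinate boxes. For $t<t'$, let $U[t,t']$ be the subcomplex of $C$ spanned by $[t,t']$ and $[t']-[t]$, and let $U[t,t]$ be spanned by $[t]$.

Let $R=\prod_{i=1}^n[t_i,t_i']$ be a coordinate box, let $r_i=t_i'-t_i$, and let $S=\{i:r_i>0\}$. For $L\subset S$, let $R(e_L)$ be the product chain whose $i$th factor is $[t_i,t_i']$ if $i\in L$, is $[t_i']-[t_i]$ if $i\in S\setminus L$, and is $[t_i]$ if $i\notin S$. Extending linearly, we obtain an isomorphism $\sigma\mapsto R(\sigma)$ from the patterns with $V(\sigma)\subset S$ onto $U[t_1,t_1']\otimes\dots\otimes U[t_n,t_n']$. It satisfies
\begin{equation}\label{boxmass}
\partial R(\sigma)=R(\partial\sigma)\qquad\text{and}\qquad M_L(R(\sigma))=2^{|S\setminus L|}|\sigma_L|\,r^L.
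\end{equation}
If $\sigma$ is closed, we call $R(\sigma)$ a {\em box cycle}. Such cycles are familiar in toric topology, where they represent the homology of real moment-angle complexes; see \cite{BP}.

A nonempty finite set $D\subset\Z^n$ is {\em uniform} if for each $L$, all fibers of the projection $D\to D_L$ have the same cardinality.

\begin{lem}\label{lower}
Let $\sigma$ be a closed pattern, let $\cI$ block $\sigma$, let $r\in(0,\infty)^n$, and let $D$ be uniform. Define
$$
z=\sum_{s\in D}R_s(\sigma),\qquad\text{where}\quad R_s=\prod_{i=1}^n[2s_ir_i,(2s_i+1)r_i].
$$
Then $P_J(z)\le|D_J|r^J$ for $J\in\supp\sigma$ and $P_J(z)=0$ otherwise, and every filling $y$ of $z$ satisfies
\begin{equation}\label{lowerP}
\sum_{I\in\cI}\frac{P_I(y)}{|D_I|\,r^I}\ge1\qquad\text{and}\qquad\sum_{I\in\cI}\frac{M_I(y)}{r^I}\ge1.
\end{equation}
\end{lem}

\begin{proof}
The statement about $P_J(z)$ is clear, since only faces parallel to $E_J$ contribute to it.

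Fix $s\in D$ and let $R=R_s$. Let $\delta>0$ and let $\psi$ be a smooth nondecreasing function equal to $0$ on $(-\infty,-\delta]$ and to $1$ on $[\delta,\infty)$. For $t\in R$, define $g_t:\R^n\to R$ by
$$
g_t(x)_i=2s_ir_i+r_i\psi(x_i-t_i).
$$
Call $t$ {\em good} if its distance from the boundary of $R$ is at least $\delta$ and no $x\in\spt y$ satisfies $|x_i-t_i|\le\delta$ for $m+2$ values of $i$. By the third fact above, the proportion of good points in $R$ tends to $1$ as $\delta\to0$.

Let $t$ be good. Then $(g_t)_\#$ fixes $R(\sigma)$. It annihilates $R_{s'}(\sigma)$ for $s'\ne s$, because one coordinate of $g_t$ is constant on $R_{s'}$. Hence $(g_t)_\#y$ is a filling of $R(\sigma)$ supported in the $(m+1)$-skeleton of $R$, and so it is a linear combination of faces of $R$. Let $\tau_I$ be the coefficient of the face that is parallel to $E_I$ and contains the vertex of $R$ with the largest coordinates. Comparing the coefficients of the $m$-faces containing this vertex, we find that $\partial\tau=\sigma$. Therefore $\tau_I\ne0$ for some $I\in\cI$. For this $I$, we have $M_I((g_t)_\#y)\ge r^I$, and there is an $x\in\spt y$ with $|x_i-t_i|\le\delta$ for all $i\in I$.

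By (\ref{push}), the average of $M_I((g_t)_\#y)$ over $t\in R$ is at most $M_I(y)$. Letting $\delta\to0$, we obtain the second inequality in (\ref{lowerP}). Since $\spt y$ is compact, we also obtain
$$
\sum_{I\in\cI}\frac{\cH^{m+1}\bigl((\spt y|E_I)\cap(R_s|E_I)\bigr)}{r^I}\ge1.
$$
Now sum over $s\in D$. The boxes $R_s|E_I$ are equal or disjoint, and each occurs $|D|/|D_I|$ times. This gives the first inequality.
\end{proof}

\section{Projections with multiplicity: A box theorem}\label{boxes}

We say that $(a,b)$ satisfies the {\em box condition} if (\ref{boxcond}) holds. That is, for each $r\in(0,\infty)^n$, each closed pattern $\sigma$ with $r^J\le a_J$ for all $J\in\supp\sigma$ has a filling $\tau$ with $r^I\le b_I$ for all $I\in\supp\tau$. In this situation we may also require that
\begin{equation}\label{inside}
V(\tau)\subset V(\sigma).
\end{equation}
Indeed, we are free to increase the $r_i$ with $i\notin V(\sigma)$ until $r^I>b_I$ for all $I\not\subset V(\sigma)$.

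\begin{thm}\label{box}
There is a constant $c=c(n)$ with the following properties.

{\rm(i)} If $(a,b)$ satisfies the box condition, then $(a,cb)$ is $M$-admissible.

{\rm(ii)} If $(a,b)$ is $M$-admissible, or even if the required fillings exist for all box cycles, then $(a,cb)$ satisfies the box condition.
\end{thm}

Fix $a$, and define a norm on $m$-chains by
$$
\|z\|=\sum_JM_J(z)/a_J.
$$
The proof of (i) consists of two lemmas. The first uses the device of deleting points of a partition one at a time, which goes back to Young \cite{You}. Its conclusion resembles the weak-$\ell^1$ estimate in \cite{CDPX} for the Haar coefficients of a function of bounded variation. The essential feature is that the constant does not depend on $a$.

\begin{lem}\label{decomp}
Let $p>1$ and $A_p=4^p\sum_{k=1}^\infty k^{-p}$. Every rectilinear $m$-cycle $z$ is a finite sum of box cycles $z_\nu$ such that
$$
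\sum_\nu\|z_\nu\|^p\le A_p^n\|z\|^p.
$$
\end{lem}

\begin{proof}
Say that a cycle has {\em type $i$} if it belongs to $U_1\otimes\dots\otimes U_i\otimes C^{\otimes(n-i)}$, for some subcomplexes $U_j$ of the form $U[t,t']$, $t\le t'$. Every rectilinear cycle has type $0$, and the cycles of type $n$ are the box cycles. It therefore suffices to write a cycle $z$ of type $i-1$ as a finite sum of cycles $q$ of type $i$ with $\sum\|q\|^p\le A_p\|z\|^p$.

We write the $i$th factor first, which affects only signs. There are $t_0<\dots<t_N$ such that
\begin{equation}\label{walls}
z=\sum_{l=0}^N[t_l]\times d_l+\sum_{l=1}^N[t_{l-1},t_l]\times k_l,
\end{equation}
where the $m$-chains $d_l$ and the $(m-1)$-chains $k_l$ belong to the complex $W=U_1\otimes\dots\otimes U_{i-1}\otimes C^{\otimes(n-i)}$. With $k_0=k_{N+1}=0$, the equation $\partial z=0$ gives
\begin{equation}\label{jump}
\partial d_l=k_{l+1}-k_l,\qquad l=0,\dots,N.
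\end{equation}
Let $h_l=\|[t_l]\times d_l\|$, $\rho_l=\|[0,1]\times k_l\|$, and $v_l=(t_l-t_{l-1})\rho_l$, with $v_0=v_{N+1}=0$. Then $\|z\|=\sum_lh_l+\sum_lv_l$.

Suppose that $N\ge1$. We can choose $l\in\{0,\dots,N\}$ with
$$
h_l+v_l+v_{l+1}\le\frac{2\|z\|}{N+1}.
$$
If $l<N$ and $\rho_l\le\rho_{l+1}$, let $q=-\partial([t_l,t_{l+1}]\times d_l)$. By (\ref{jump}), the cycle $z-q$ is obtained from $z$ by moving $d_l$ from $t_l$ to $t_{l+1}$ and replacing $k_{l+1}$ by $k_l$. Otherwise, $l\ge1$ and $\rho_{l+1}\le\rho_l$, and we let $q=\partial([t_{l-1},t_l]\times d_l)$. Then $z-q$ is obtained by moving $d_l$ to $t_{l-1}$ and replacing $k_l$ by $k_{l+1}$.

In both cases, a cross-section is replaced by one of no larger norm. It follows that
$$
\|z-q\|\le\|z\|\qquad\text{and}\qquad\|q\|\le2(h_l+v_l+v_{l+1})\le\frac{4\|z\|}{N+1}.
$$
Moreover, $q$ is a cycle of type $i$, and $z-q$ has the form (\ref{walls}), with the same $W$ and without the point $t_l$.

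Repeat this step until one point is left. The remaining cycle has type $i$ and norm at most $\|z\|$. We have thus written $z$ as a sum of $N+1$ cycles of type $i$, with norms at most $4\|z\|/k$, $k=1,\dots,N+1$.
\end{proof}

\begin{lem}\label{fillbox}
Suppose that $(a,b)$ satisfies the box condition and let $p=(m+1)/m$. Then each box cycle $z$ has a filling $y$ with $M_I(y)\le c\|z\|^pb_I$ for all $I$.
\end{lem}

\begin{proof}
Let $z=R(\sigma)\ne0$, where $R$ has side lengths $r_i$, and decompose $\sigma$ as in (\ref{gordan}). Fix $\gamma$ with $N=N_\gamma\ge1$, and let $\rho_i=(N/\|z\|)^{1/m}r_i$ for $i\in V(\gamma)$. If $J\in\supp\gamma$, then (\ref{boxmass}) yields
$$
\rho^J=\frac{Nr^J}{\|z\|}\le\frac{M_J(z)}{\|z\|}\le a_J.
$$
By the box condition and (\ref{inside}), $\gamma$ has a filling $\tau_\gamma$ with $V(\tau_\gamma)\subset V(\gamma)$ and $\rho^I\le b_I$ for all $I\in\supp\tau_\gamma$. There are only finitely many possibilities for $\gamma$ and $\supp\tau_\gamma$. Fixing one filling for each, we may assume that the coefficients of $\tau_\gamma$ are bounded by a constant depending only on $n$. For $I\in\supp\tau_\gamma$, we then have
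$$
M_I(R(N\tau_\gamma))\le cNr^I=cN^{1-p}\|z\|^p\rho^I\le c\|z\|^pb_I,
$$
and for other $I$ the left-hand side is zero. Take $y=\sum_\gamma R(N_\gamma\tau_\gamma)$.
\end{proof}

\noindent{\em Proof of Theorem~\ref{box}}.
(i) Let $M_J(z)\le a_J$ for all $J$. By Lemma~\ref{deform} with $\ee$ small, $z=z'+\partial w$, where $z'$ is a rectilinear cycle, $\|z'\|\le c$, and $M(w)\le\min_Ib_I$. Write $z'=\sum_\nu z_\nu$ as in Lemma~\ref{decomp}, with $p=(m+1)/m$, and let $y_\nu$ be the filling of $z_\nu$ from Lemma~\ref{fillbox}. Then $y=w+\sum_\nu y_\nu$ is a filling of $z$, and
$$
M_I(y)\le b_I+cb_I\sum_\nu\|z_\nu\|^p\le cb_I.
$$

(ii) Let $\sigma$ be closed, with $r^J\le a_J$ for $J\in\supp\sigma$. By (\ref{gordan}), we may assume that $\sigma\in\cG$. Define $\lambda>0$ by $\lambda^m=2^n\max_{\gamma\in\cG}\max_J|\gamma_J|$, and let $R=\prod_i[0,r_i/\lambda]$. By (\ref{boxmass}), $M_J(R(\sigma))\le a_J$ for all $J$, so $R(\sigma)$ has a filling $y$ with $M_I(y)\le b_I$ for all $I$. If $\cI=\{I:r^I>2^n\lambda^{m+1}b_I\}$, then
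$$
\sum_{I\in\cI}\frac{M_I(y)}{(r/\lambda)^I}<1.
$$
By Lemma~\ref{lower}, with $D$ a single point, $\cI$ does not block $\sigma$. So $\sigma$ has a filling $\tau$ with $r^I\le2^n\lambda^{m+1}b_I$ for all $I\in\supp\tau$.
\qed

\section{Projections with multiplicity: Guth's conjecture and explicit bounds}\label{explicit}

\begin{prop}\label{torus}
If $2\le m\le n-2$, there is an $m$-cycle in $\R^n$ with no filling satisfying \eqref{Guth}, whatever the value of $c$.
\end{prop}

\begin{proof}
Let $z$ be the product of the boundaries of the unit cubes in $E_{\{1,2\}}$ and $E_{\{3,\dots,m+2\}}$. Then $M_J(z)=0$ unless $|J\cap\{1,2\}|=1$. Every $I$ contains a $J$ with $|J\cap\{1,2\}|\ne1$. Indeed, if $I\cap\{1,2\}$ has one element, delete it, and otherwise delete an element of $I\setminus\{1,2\}$, which exists since $|I|\ge3$. Thus (\ref{Guth}) would force $y=0$, although $z\ne0$.
\end{proof}

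The next result shows that $M_I(y)$ can nevertheless be bounded using only the data $a_J$ with $J\subset I$.

\begin{cor}\label{arith}
Let $a_J>0$ for all $J$. Each $m$-cycle $z$ with $M_J(z)\le a_J$ for all $J$ has a filling $y$ such that
$$
M_I(y)\le c\Bigl(\sum_{J\subset I}a_J\Bigr)^{(m+1)/m}\qquad\text{for all $I$}.
$$
\end{cor}

\begin{proof}
We check the box condition. Let $\sigma\ne0$ be closed, with $r^J\le a_J$ on its support. Choose $i\in V(\sigma)$ with $r_i$ minimal and let $\tau=e_i\wedge\sigma$. Each $I\in\supp\tau$ has the form $J\cup\{i\}$ with $J\in\supp\sigma$. Since $r_i^m\le r^J$, we have $r^I\le a_J^{(m+1)/m}$.
\end{proof}

Now we ask for which data the bound in (\ref{Guth}) is correct. Let
$$
g_I(a)=\Bigl(\prod_{J\subset I}a_J\Bigr)^{1/m}.
$$
For an $(m-2)$-element set $S$ and distinct $i,j,k,l\notin S$, consider the three products
\begin{equation}\label{three}
a_{Sij}\,a_{Skl},\qquad a_{Sik}\,a_{Sjl},\qquad a_{Sil}\,a_{Sjk},
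\end{equation}
where $Sij=S\cup\{i,j\}$. Let $\kappa(a)$ be the maximum, over all such choices, of the ratio of the second smallest product to the smallest. If $m=1$ or $m=n-1$, there are no such choices and we put $\kappa(a)=1$. The equation $\kappa(a)=1$ says that the numbers $1/a_J$ satisfy the three-term tropical Pl\"ucker relations, familiar from the theory of valuated matroids \cite{DW}.

\begin{thm}\label{pluecker}
{\rm(i)} For each $a$, the pair $(a,c\,\kappa(a)^c\,g(a))$ is $M$-admissible.

{\rm(ii)} If $m=2$, $n\ge4$, and $(a,\lambda g(a))$ is $M$-admissible, then $\lambda\ge\kappa(a)^{1/4}/c$.
\end{thm}

\begin{proof}
(i) Suppose first that $\kappa(a)=1$. We check the box condition for $(a,g(a))$. Let $w_J=r^J/a_J$, and let $\sigma\ne0$ be closed, with $w_J\le1$ on its support. Since there are only finitely many possible supports of fillings, we may approximate $r$ from below and assume that the $w_J$ are distinct. Because $\kappa(a)=1$, each of the three products formed from $w$ as in (\ref{three}) is at most the larger of the other two.

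For a filling $\tau$ of $\sigma$, let $W(\tau)$ be the largest $w_J$ such that $J$ lies in a set in $\supp\tau$. Choose $\tau$ with $W=W(\tau)$ minimal. We claim that $W\le1$. This suffices, since then for $I\in\supp\tau$ we have $(r^I)^m=\prod_{J\subset I}r^J\le g_I(a)^m$.

Suppose that $W=w_K>1$. Write $\tau=u\wedge e_K+\tau'$, where $u=\sum_{i\notin K}u_ie_i\ne0$ and no set in $\supp\tau'$ contains $K$. The coefficient of $e_K$ in $\partial\tau$ is $\sum_iu_i$, and $\sigma_K=0$, so $\partial u=0$. Choose $k$ with $u_k\ne0$. Then
$$
\partial(e_k\wedge u\wedge e_K)=u\wedge e_K+e_k\wedge u\wedge\partial e_K,
$$
so $\tau''=\tau'-e_k\wedge u\wedge\partial e_K$ is also a filling of $\sigma$.

Let $J$ lie in a set in $\supp\tau''$. Then $J\ne K$, so $w_J<W$ if $J$ also lies in a set in $\supp\tau$. The only other possibility is that $J=Sik$ and $K=Sjl$, for some $S$, $j$, $l$, and some $i\ne k$ with $u_i\ne0$. In this case the sets $Sij$, $Sil$, $Sjk$, and $Skl$ differ from $K$ and lie in $K\cup\{i\}$ or $K\cup\{k\}$, both of which belong to $\supp\tau$. Hence
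$$
w_Jw_K\le\max\{w_{Sij}w_{Skl},\,w_{Sil}w_{Sjk}\}<W^2,
$$
and again $w_J<W$. Thus $W(\tau'')<W$, a contradiction that proves the claim.

For general $a$, order each triple (\ref{three}) increasingly. Requiring in each triple that the first two products be equal and no larger than the third gives a homogeneous linear system in the logarithms of the entries. The array $a$ violates this system by at most $\log\kappa(a)$. By Hoffman's theorem \cite{Hof}, the distance from a point to the solution set of a consistent finite linear system is at most a constant times the largest violation. Only finitely many systems occur. After multiplying a nearest solution by a scalar, we therefore obtain an array $a'$ with $\kappa(a')=1$ and $a_J\le a_J'\le\kappa(a)^ca_J$ for all $J$. Now apply Theorem~\ref{box}(i) to $(a',g(a'))$.

(ii) Multiplying each $a_J$ by $t^J$, where $t\in(0,\infty)^n$, multiplies $g_I(a)$ by $t^I$ and affects neither admissibility nor $\kappa(a)$. After such a scaling and a relabeling, we may assume that
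$$
a_{12}=a_{34}=u,\qquad a_{13}=a_{24}=v,\qquad a_{14}=a_{23}=w,
$$
where $u\le v\le w$ and $\kappa(a)=(v/u)^2$. Let $\sigma=(e_1-e_2)\wedge(e_3-e_4)$, $r_1=r_4=\sqrt w$, and $r_2=r_3=v/\sqrt w$. Then $r^J\le a_J$ on $\supp\sigma$. By Theorem~\ref{box}(ii) and (\ref{inside}), there is an $I$ with $\{1,4\}\subset I\subset\{1,2,3,4\}$ and $r^I\le c\lambda g_I(a)$. This says that $v\sqrt w\le c\lambda\sqrt{uvw}$, as required.
\end{proof}

We turn to the total mass. Let $F(a)$ be the supremum, over all $m$-cycles $z$ with $M_J(z)\le a_J$ for all $J$, of the infimum of the masses of the fillings of $z$. If $\sigma$ is a closed pattern and $K\in\supp\sigma$, let $\Theta(\sigma,K)$ be the set of families $(\theta_J)_{J\in\supp\sigma}$ of nonnegative numbers such that
$$
\sum_J\theta_J=\frac{m+1}{m}\qquad\text{and}\qquad\sum_{J\ni k}\theta_J\ge1\ \text{ for all $k\in K$}.
$$
These are the fractional covers of $K$ of total weight $(m+1)/m$.

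\begin{thm}\label{total}
We have $\Phi(a)/c\le F(a)\le c\,\Phi(a)$, where
$$
\Phi(a)=\max_{\sigma}\ \max_{K\in\supp\sigma}\ \min_{\theta\in\Theta(\sigma,K)}\ \prod_{J\in\supp\sigma}a_J^{\theta_J},
$$
and $\sigma$ ranges over the nonzero closed patterns.
\end{thm}

\begin{proof}
Let $\Psi$ be the supremum of $r^K\min_{i\in V(\sigma)}r_i$ over all closed $\sigma$, all $K\in\supp\sigma$, and all $r$ with $r^J\le a_J$ on $\supp\sigma$. If $b_I=\beta$ for all $I$, then $(a,b)$ satisfies the box condition if and only if $\beta\ge\Psi$. For sufficiency, use the filling in the proof of Corollary~\ref{arith}. For necessity, use (\ref{inside}) and the fact that $K$ lies in a set in $\supp\tau$. By Theorem~\ref{box}, we have $\Psi/c\le F(a)\le c\Psi$.

Fix $\sigma$ and $K$, and write $\log r_i=t+u_i$, where $u_i\ge0$ for $i\in V(\sigma)$. The logarithm of the supremum over $r$ is the maximum of
$$
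(m+1)t+\sum_{k\in K}u_k\qquad\text{subject to}\qquad mt+\sum_{j\in J}u_j\le\log a_J,\quad J\in\supp\sigma.
$$
The dual linear program is to minimize $\sum_J\theta_J\log a_J$ over $\Theta(\sigma,K)$. Both programs are feasible, so their values agree and $\Psi=\Phi(a)$.
\end{proof}

When $m=2$, it is enough to let $\sigma$ range over the circuits $\Gamma$ in the complete graph on $[n]$. If $K'$ and $K''$ are the edges of $\Gamma$ adjacent to $K$, we obtain
$$
\Phi(a)=\max_\Gamma\ \max_{K\in\Gamma}\ \min\Bigl\{(a_{K'}a_Ka_{K''})^{1/2},\ a_K\min_{J\in\Gamma}a_J^{1/2}\Bigr\}.
$$

For larger $m$, the answer depends on the coefficients. Let $m=3$ and $n=6$. Put $a_J=1$ for the ten triangles of the six-vertex triangulation of the real projective plane, and $a_J=\ee<1$ for the other ten. If $G=\Z_2$, the first ten triangles support a closed pattern, so $\Phi(a)\ge1$. If $G=\Z$, the support of each nonzero closed pattern contains a $J$ with $a_J=\ee$. Placing weight $1$ on $K$ and a further weight $1/3$ on $J$, we see that $\Phi(a)\le\ee^{1/3}$.

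\section{Shadows: An entropy criterion}\label{shadows}

We write $H$ for Shannon entropy, with natural logarithms. A {\em profile} is a function on the subsets of $[n]$ of the form
\begin{equation}\label{profile}
h(L)=H(X_L)+\sum_{l\in L}u_l,
\end{equation}
where $X$ is a random vector taking finitely many values in $\Z^n$ and $u\in\R^n$. Equivalently, $h$ lists the differential entropies of the marginals of a compactly supported density that is constant on the cells of a grid with side lengths $e^{u_l}$. Profiles are submodular and vanish on the empty set.

Let $\alpha=(\alpha_J)$ and $\beta=(\beta_I)$ be real arrays. We say that $(\alpha,\beta)$ satisfies the {\em entropy condition} if for each profile $h$, each closed pattern $\sigma$ with $h(J)\le\alpha_J$ for all $J\in\supp\sigma$ has a filling $\tau$ with $h(I)\le\beta_I$ for all $I\in\supp\tau$. If only constant $X$ were allowed, this would be the box condition for $(e^\alpha,e^\beta)$. Here $t^\alpha$ denotes the array $(t^{\alpha_J})$.

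\begin{thm}\label{entropy}
There is a constant $c=c(n)$ with the following properties.

{\rm(i)} If $(\alpha,\beta)$ satisfies the entropy condition, then $(t^\alpha,ct^\beta)$ is $P$-admissible for all $t>1$.

{\rm(ii)} Otherwise, there are $\eta>0$ and arbitrarily large $t$ for which $(t^\alpha,t^\eta t^\beta)$ is not $P$-admissible.
\end{thm}

The proof of (i) reduces the filling problem to a covering problem. This is solved by the next lemma, a weighted form of the entropy bound of Abo Khamis, Ngo, and Suciu \cite{ANS} for disjunctive database queries.

\begin{lem}\label{cover}
Let $D\subset\Z^n$ be finite and nonempty, and let $\cI$ be a family of subsets of $[n]$. Suppose that each random vector $X$ with values in $D$ satisfies $H(X_I)\le\beta_I$ for some $I\in\cI$. Then there are sets $T_I\subset D_I$ with $|T_I|\le e^{\beta_I}$, such that each $s\in D$ satisfies $s_I\in T_I$ for some $I\in\cI$.
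\end{lem}

\begin{proof}
For a probability distribution $p$ on $D$, let $p_I$ be its marginal on $D_I$. The functions $p\mapsto H(p_I)$ are continuous and concave. By the minimax theorem, there are $\lambda_I\ge0$ with sum $1$ such that
$$
\sum_{I\in\cI}\lambda_I\bigl(H(p_I)-\beta_I\bigr)\le0
$$
for all $p$. Discard the $I$ with $\lambda_I=0$, let $p$ maximize the left-hand side, and let $s\in D$. The derivative of $H(p_I)$ as $p$ moves towards the point mass at $s$ is $-\log p_I(s_I)-H(p_I)$, possibly $+\infty$. By maximality,
$$
\sum_I\lambda_I\bigl(-\log p_I(s_I)\bigr)\le\sum_I\lambda_IH(p_I)\le\sum_I\lambda_I\beta_I.
$$
Hence $p_I(s_I)\ge e^{-\beta_I}$ for some $I$, and we can take $T_I=\{x\in D_I:p_I(x)\ge e^{-\beta_I}\}$.
\end{proof}

\noindent{\em Proof of Theorem~\ref{entropy}}.
If the entropy condition fails, then after decreasing the $u_l$ in (\ref{profile}) slightly, we have a profile $h$, a closed pattern $\sigma$, and a family $\cI$ blocking $\sigma$ such that
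\begin{equation}\label{strict}
h(J)<\alpha_J\ \text{ for $J\in\supp\sigma$},\qquad h(I)>\beta_I\ \text{ for $I\in\cI$}.
\end{equation}
The closure of the set of vectors $(H(X_L))_{L\subset[n]}$ is a convex cone \cite{ZY}, so each positive multiple of $h$ is a limit of profiles. Since (\ref{strict}) is an open condition, the entropy condition is unchanged when $(\alpha,\beta)$ is multiplied by a positive number.

(i) By the last remark, we may assume that $t=e$. Let $a=e^\alpha$, $b=e^\beta$, and $P_J(z)\le a_J$ for all $J$. By the statement about supports in Lemma~\ref{deform}, for small $\ee$ we have $z=z'+\partial w$, with $P_J(z')\le2^ma_J$ and $P_I(w)\le b_I$. Adding a constant to all the $u_l$ shows that the entropy condition is preserved when $(a,b)$ is replaced by $(\lambda^ma,\lambda^{m+1}b)$, $\lambda>0$. So, after replacing $z$ by a suitable dilate and translate of $z'$, we may assume that $z$ is a linear combination of faces of the grid $\Z^n$ in $[0,N]^n$.

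The cellular chain complex of $[0,N]$ is the direct sum of $U[0,0]$ and the complexes $U[l-1,l]$, $l=1,\dots,N$. For $s\in\{0,\dots,N\}^n$, let $Q_s$ be the box whose $i$th side is $[s_i-1,s_i]$ if $s_i\ge1$ and $\{0\}$ if $s_i=0$. Then
$$
z=\sum_sQ_s(\sigma^s),
$$
for unique closed patterns $\sigma^s$ with $V(\sigma^s)\subset\{i:s_i\ge1\}$. The number $\sigma^s_J$ is a sum of coefficients of faces in $z$ that project onto the unit cube $Q_s|E_J$. So if $\sigma^s_J\ne0$, this cube lies in $\spt z|E_J$. Consequently,
\begin{equation}\label{count}
|\{s_J:\sigma^s_J\ne0\}|\le a_J.
\end{equation}

For a family $\cJ$ of $m$-element sets and a family $\cI$ of $(m+1)$-element sets, let $D(\cJ,\cI)$ consist of those $s$ such that $\supp\sigma^s=\cJ$ and $\cI$ meets the support of each filling $\tau$ of $\sigma^s$ with $V(\tau)\subset V(\sigma^s)$. Let $X$ be a random vector with values in $D(\cJ,\cI)$. By (\ref{count}), $H(X_J)\le\alpha_J$ for $J\in\cJ$. Define $h$ by (\ref{profile}), where $u_l=0$ for $l\in\bigcup\cJ$ and the other $u_l$ are so large that $h(I)>\beta_I$ whenever $I\not\subset\bigcup\cJ$. The entropy condition, applied to $h$ and to $\sigma^s$ for any $s\in D(\cJ,\cI)$, shows that $H(X_I)\le\beta_I$ for some $I\in\cI$.

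Lemma~\ref{cover} therefore applies to each nonempty $D(\cJ,\cI)$. For each $I$, let $T_I$ be the union of the resulting sets over all pairs $(\cJ,\cI)$ with $I\in\cI$. Then $|T_I|\le cb_I$.

Given $s$, let $\cJ=\supp\sigma^s$ and $\cI=\{I:s_I\notin T_I\}$. By construction, $s\notin D(\cJ,\cI)$. So $\sigma^s$ has a filling $\tau^s$ with $V(\tau^s)\subset V(\sigma^s)$ and $s_I\in T_I$ for all $I\in\supp\tau^s$. Then $y=\sum_sQ_s(\tau^s)$ is a filling of $z$, and $P_I(y)\le|T_I|\le cb_I$.

(ii) We pass from a random vector to a uniform set by the method of types, as in \cite{CY}. In (\ref{strict}), we may assume that the distribution of $X$ is rational. Let $N$ be a multiple of the common denominator of its probabilities. Let $D$ be the set of $n\times N$ matrices in which each $x\in\Z^n$ occurs as a column exactly $N\Pr(X=x)$ times. Labeling the possible rows by distinct integers, we regard $D$ as a subset of $\Z^n$.

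Permutations of the columns act transitively on $D$ and commute with the projections, so $D$ is uniform. Moreover, $D_L$ is the set constructed in the same way from $X_L$, so Stirling's formula gives $\log|D_L|=NH(X_L)+o(N)$. With $t=e^N$ and $r_l=t^{u_l}$, we have $|D_L|r^L=t^{h(L)+o(1)}$. Choose $\eta>0$ with $h(I)>\beta_I+\eta$ for all $I\in\cI$. For large $N$, the cycle $z$ in Lemma~\ref{lower} satisfies $P_J(z)\le t^{\alpha_J}$ for all $J$, while by (\ref{lowerP}), each filling $y$ has $P_I(y)>t^{\beta_I+\eta}$ for some $I\in\cI$.
\qed

\section{Shadows: The cases $m=n-2$ and $m<n-2$}\label{cases}

When $m=n-2$, we index sets by their complements. Thus $\hat\imath=[n]\setminus\{i\}$, $\widehat{ij}=[n]\setminus\{i,j\}$, and so on, and we write $b_i$ and $a_{ij}$ for the entries corresponding to $\hat\imath$ and $\widehat{ij}$.

\begin{thm}\label{codim2}
Let $m=n-2\ge1$. If
\begin{equation}\label{c2}
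a_{ij}\le\prod_{l\ne i,j}\min\Bigl\{\frac{b_i}{a_{il}},\frac{b_j}{a_{jl}}\Bigr\}\qquad\text{for all $i\ne j$},
\end{equation}
then $(a,cb)$ is $P$-admissible. Conversely, if $(a,b)$ is $P$-admissible, then \eqref{c2} holds with $b$ replaced by $2b$.
\end{thm}

\begin{proof}
Assume (\ref{c2}). By Theorem~\ref{entropy}(i), it suffices to check the entropy condition for $(\log a,\log b)$. Let $h$ be a profile and let $\sigma$ be closed, with $h(\widehat{ij})\le\log a_{ij}$ on its support. Choose a filling $\tau=\sum_i(-1)^{i-1}\gamma_ie_{\hat\imath}$. Then $\sigma_{\widehat{ij}}=\pm(\gamma_i-\gamma_j)$, so we may subtract a constant from all the $\gamma_i$. It is therefore enough to show that $\gamma_i=\gamma_j$ whenever $h(\hat\imath)>\log b_i$ and $h(\hat\jmath)>\log b_j$.

Suppose instead that $\gamma_i\ne\gamma_j$, and let $l\ne i,j$. Then $\gamma_l\ne\gamma_i$ or $\gamma_l\ne\gamma_j$. In the first case $\widehat{il}\in\supp\sigma$, and submodularity gives
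$$
h(\widehat{ij})-h(\widehat{ijl})\ge h(\hat\imath)-h(\widehat{il})>\log(b_i/a_{il}).
$$
In the second case, the left-hand side exceeds $\log(b_j/a_{jl})$. Using submodularity again and then (\ref{c2}), we obtain
$$
h(\widehat{ij})\ge\sum_{l\ne i,j}\bigl(h(\widehat{ij})-h(\widehat{ijl})\bigr)>\log a_{ij}.
$$
This is a contradiction, since $\widehat{ij}\in\supp\sigma$.

For the converse, suppose that (\ref{c2}), with $2b$ in place of $b$, fails for some $i\ne j$. Then there is a $t>2$ such that the numbers $r_l=t\min\{b_i/a_{il},b_j/a_{jl}\}$, $l\ne i,j$, have product $a_{ij}$. Partition $[n]$ into sets $S\ni i$ and $S'\ni j$ so that $r_k=tb_j/a_{jk}$ for $k\in S\setminus\{i\}$ and $r_l=tb_i/a_{il}$ for $l\in S'\setminus\{j\}$. The closed pattern $\sigma=\partial e_S\wedge\partial e_{S'}$ has support $\{\widehat{kl}:k\in S,\ l\in S'\}$. This contains $\widehat{ij}$, so $\{\hat\imath,\hat\jmath\}$ blocks $\sigma$.

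For a large integer $N$, let
$$
r_i=\frac{tb_j}{Na_{ij}},\qquad r_j=\frac{tb_i}{Na_{ij}},\qquad D=\{\nu(e_i+e_j):\nu=1,\dots,N\}.
$$
The set $D$ is uniform. Writing $v(L)=|D_L|r^L$, we have $v(\hat\imath)=tb_i$, $v(\hat\jmath)=tb_j$, and
$$
v(\widehat{ij})=a_{ij},\qquad v(\widehat{il})=a_{il},\qquad v(\widehat{kj})=a_{kj},\qquad v(\widehat{kl})=O(1/N),
$$
for $k\in S\setminus\{i\}$ and $l\in S'\setminus\{j\}$. So for large $N$, the cycle $z$ in Lemma~\ref{lower} has $P_J(z)\le a_J$ for all $J$. If it had a filling with $P_I(y)\le b_I$ for all $I$, then (\ref{lowerP}) would give $2/t\ge1$. Hence $(a,b)$ is not $P$-admissible.
\end{proof}

Taking all the $b_i$ equal, we obtain the bound (\ref{LW2}) and its optimality. Our last result shows that, apart from curves, codimension two is as far as one can go. For $m=2$, the profile used below corresponds to the exponent $5/3$ known from algorithms for finding pentagons in graphs \cite{AYZ}.

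\begin{thm}\label{dichotomy}
The following statements are equivalent.

{\rm(i)} There is a constant $B$ such that each $m$-cycle $z$ in $\R^n$ with $P_J(z)\le1$ for all $J$ has a filling $y$ with $P_I(y)\le B$ for all $I$.

{\rm(ii)} $m=1$ or $m\ge n-2$.
\end{thm}

\begin{proof}
By Theorem~\ref{entropy}, (i) is equivalent to the entropy condition for $\alpha=0$ and $\beta=0$. If $m=1$, this condition holds: take $\tau=e_i\wedge\sigma$ with $i\in V(\sigma)$ and use $h(\{i,j\})\le h(\{i\})+h(\{j\})$. If $m=n-1$, a nonzero closed pattern has every $J$ in its support, and the condition follows from Han's inequality $(n-1)h([n])\le\sum_Jh(J)$. If $m=n-2$, then (i) follows from Theorem~\ref{codim2}.

Let $2\le m\le n-3$. We construct a profile and a pattern violating the entropy condition. By taking $u_l$ large for $l>m+3$, we may assume that $n=m+3$. Let $W=\{5,\dots,m+3\}$, and let $\Gamma$ be the graph on $[n]$ with the $2m+1$ edges
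$$
\{1,2\},\quad\{2,3\},\quad\{3,4\},\quad\text{and}\quad\{1,w\},\ \{4,w\}\ \text{ for $w\in W$}.
$$
Attach independent fair coins to the edges, let $X_l$ record the coins on the edges at $l$, and let $u_l=-(2-1/m)\log2$. The resulting profile is
$$
h(L)=\bigl(d(L)-(2-1/m)|L|\bigr)\log2,
$$
where $d(L)$ is the number of edges meeting $L$. The pattern
$$
\sigma=(e_1\wedge e_2+e_2\wedge e_3+e_3\wedge e_4)\wedge\partial e_W+(e_4-e_1)\wedge e_W
$$
is closed and has degree $m$. The complements of the sets in its support are $\{1,2,3\}$, $\{2,3,4\}$, and the triples $\{3,4,w\}$, $\{1,4,w\}$, $\{1,2,w\}$, $w\in W$. Each of these contains exactly two edges. So $d(J)=2m-1$ and $h(J)=0$ for $J\in\supp\sigma$. On the other hand, if the complement of $I$ is not an edge, then $d(I)=2m+1$ and $h(I)=(\log2)/m>0$.

It remains to show that $\sigma$ has no filling $\tau$ supported on complements of edges. For each edge $\{i,j\}$, there is a vertex $k$ adjacent to neither $i$ nor $j$. The triple $\{i,j,k\}$ contains only one edge, so its complement $J$ is not in $\supp\sigma$, and the coefficient of $e_J$ in $\partial\tau$ would be $\pm\tau_{[n]\setminus\{i,j\}}$. Thus all coefficients of $\tau$ would vanish, which is impossible since $\sigma\ne0$.
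\end{proof}

\section{Open problems}\label{problems}

\begin{prob}
{\em Let $r\in(0,\infty)^n$ and let $z$ be an $m$-cycle with $M_J(z)\le2r^J$ for all $J$. Does $z$ have a filling $y$ with $M_I(y)\le r^I$ for all $I$?}
\end{prob}

For $m=n-1$, this is a form of (\ref{LW}) with its best constant. By Theorem~\ref{pluecker}(i), the answer is positive for all $m$ if $r^I$ is replaced by $cr^I$.

\begin{prob}
{\em If $(a,b)$ is $P$-admissible, must $(\log a,\log cb)$ satisfy the entropy condition, for some $c=c(n)$? The proof of Theorem~\ref{codim2} shows that this is so when $m=n-2$.}
\end{prob}

\begin{prob}
{\em Does the entropy condition change if profiles are replaced by arbitrary submodular functions vanishing on the empty set? In other words, do non-Shannon information inequalities yield new inequalities for shadows of cycles?}
\end{prob}

\section*{Appendix: Proof of Lemma~\ref{deform}}

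Let $0<\delta<\ee/2$, and let $\phi:\R\to\R$ be smooth and nondecreasing, with $\phi(t+\ee)=\phi(t)+\ee$ for all $t$ and $\phi=0$ on $[\delta,\ee-\delta]$. Let $s$ be uniformly distributed in $[0,\ee]^n$ and define
$$
f(x)=\bigl(\phi(x_1-s_1),\dots,\phi(x_n-s_n)\bigr).
$$
Then $|f(x)-x|\le3\sqrt n\,\ee$. For fixed $x$, the random variables $\phi'(x_i-s_i)$ are independent and have mean $1$.

Let $z'=f_\#z$, and let $w$ be the chain swept out by $z$ under the straight-line homotopy from $f$ to the identity. Then $z=z'+\partial w$, and the supports of $z'$ and $w$ lie within distance $3\sqrt n\,\ee$ of $\spt z$. By (\ref{push}), the expectation of $M_J(z')$ is at most $M_J(z)$. The standard mass estimate for an affine homotopy \cite[4.1.9]{Fed} gives
$$
M(w)\le c\ee\int\prod_{i=1}^n\bigl(1+\phi'(x_i-s_i)\bigr)\,d\mu_z(x),
$$
because at each stage of the homotopy the derivative is a diagonal matrix with $i$th entry between $0$ and $1+\phi'(x_i-s_i)$. So the expectation of $M(w)$ is at most $c\ee M(z)$. Let $N=\binom nm+2$. By Markov's inequality, with probability at least $1/N$ we have $M_J(z')\le NM_J(z)$ for all $J$ and $M(w)\le Nc\ee M(z)$.

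Call $s$ {\em bad} if there are $x\in\spt z$ and $I$ such that $x_i-s_i$ is within $\delta$ of $\ee\Z$ for all $i\in I$. Then $s_I$ is congruent modulo $\ee\Z^I$ to a point in the $\sqrt n\,\delta$-neighborhood of the compact null set $\spt z|E_I$. Hence, for small $\delta$, the probability that $s$ is bad is less than $1/N$. Choose an $s$ that is not bad and for which the above mass bounds hold. For each $x\in\spt z$, at least $n-m$ coordinates of $f(x)$ belong to $\ee\Z$. Thus the cycle $z'$ is supported in the $m$-skeleton of the grid $\ee\Z^n$, and by the constancy theorem it is a linear combination of $m$-faces. \qed

\begin{thebibliography}{99}

\bibitem{ANS}
M.~Abo Khamis, H.~Q.~Ngo, and D.~Suciu, What do Shannon-type inequalities, submodular width, and disjunctive Datalog have to do with one another?, in: {\em Proc. 36th ACM Symposium on Principles of Database Systems}, 2017, pp.~429--444.

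\bibitem{Alm}
F.~Almgren, Optimal isoperimetric inequalities, {\em Indiana Univ. Math. J.} {\bf 35} (1986), 451--547.

\bibitem{AYZ}
N.~Alon, R.~Yuster, and U.~Zwick, Finding and counting given length cycles, {\em Algorithmica} {\bf 17} (1997), 209--223.

\bibitem{BM}
U.~Betke and P.~McMullen, Estimating the sizes of convex bodies from projections, {\em J.~London Math. Soc.} (2) {\bf 27} (1983), 525--538.

\bibitem{BT}
B.~Bollob\'as and A.~Thomason, Projections of bodies and hereditary properties of hypergraphs, {\em Bull. London Math. Soc.} {\bf 27} (1995), 417--424.

\bibitem{BP}
V.~M.~Buchstaber and T.~E.~Panov, {\em Toric Topology}, American Mathematical Society, Providence, RI, 2015.

\bibitem{CGG}
S.~Campi, R.~J.~Gardner, and P.~Gronchi, Reverse and dual Loomis-Whitney-type inequalities, arXiv:1311.7076.

\bibitem{CG}
S.~Campi and P.~Gronchi, Estimates of Loomis-Whitney type for intrinsic volumes, {\em Adv. Appl. Math.} {\bf 47} (2011), 545--561.

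\bibitem{CY}
T.~H.~Chan and R.~W.~Yeung, On a relation between information inequalities and group theory, {\em IEEE Trans. Inform. Theory} {\bf 48} (2002), 1992--1995.

\bibitem{CDPX}
A.~Cohen, R.~DeVore, P.~Petrushev, and H.~Xu, Nonlinear approximation and the space $BV(\R^2)$, {\em Amer. J. Math.} {\bf 121} (1999), 587--628.

\bibitem{DW}
A.~W.~M.~Dress and W.~Wenzel, Valuated matroids, {\em Adv. Math.} {\bf 93} (1992), 214--250.

\bibitem{Fed}
H.~Federer, {\em Geometric Measure Theory}, Springer, New York, 1969.

\bibitem{FF}
H.~Federer and W.~H.~Fleming, Normal and integral currents, {\em Ann. of Math.} (2) {\bf 72} (1960), 458--520.

\bibitem{Fle}
W.~H.~Fleming, Flat chains over a finite coefficient group, {\em Trans. Amer. Math. Soc.} {\bf 121} (1966), 160--186.

\bibitem{Guth}
L.~Guth, Directional isoperimetric inequalities and rational homotopy invariants, arXiv:0802.3549.

\bibitem{Han}
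T.~S.~Han, Nonnegative entropy measures of multivariate symmetric correlations, {\em Information and Control} {\bf 36} (1978), 133--156.

\bibitem{Hof}
A.~J.~Hoffman, On approximate solutions of systems of linear inequalities, {\em J. Research Nat. Bur. Standards} {\bf 49} (1952), 263--265.

\bibitem{LW}
L.~H.~Loomis and H.~Whitney, An inequality related to the isoperimetric inequality, {\em Bull. Amer. Math. Soc.} {\bf 55} (1949), 961--962.

\bibitem{NPRR}
H.~Q.~Ngo, E.~Porat, C.~R\'e, and A.~Rudra, Worst-case optimal join algorithms, arXiv:1203.1952.

\bibitem{Whi}
B.~White, The deformation theorem for flat chains, {\em Acta Math.} {\bf 183} (1999), 255--271.

\bibitem{You}
L.~C.~Young, An inequality of the H\"older type, connected with Stieltjes integration, {\em Acta Math.} {\bf 67} (1936), 251--282.

\bibitem{ZY}
Z.~Zhang and R.~W.~Yeung, A non-Shannon-type conditional inequality of information quantities, {\em IEEE Trans. Inform. Theory} {\bf 43} (1997), 1982--1986.

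\end{thebibliography}
\end{document}
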